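\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rr}{\widehat R_r}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{The Multicolour Size Ramsey Number of a Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We find the $r$-colour size Ramsey number, up to an absolute constant factor, of every tree whose two vertex classes are large in terms of $r$. If the classes have sizes $n_1,n_2$ and maximum degrees $\Delta_1,\Delta_2$, then
\[\Rr(T)=\Theta\big(r^2\,[\,n_1(\Delta_1+\log r)+n_2(\Delta_2+\log r)\,]\big).\]
No restriction is placed on the degrees.
\end{abstract}
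\maketitle

\section{Introduction}

For a graph $H$, let $\Rr(H)$ be the least number of edges in a graph that contains a monochromatic copy of $H$ however its edges are coloured with $r$ colours. These \emph{size Ramsey numbers} go back to Erd\H os, Faudree, Rousseau and Schelp~\cite{EFRS}, and much of their theory has grown out of the case of trees. Beck~\cite{B83} proved that they are linear for paths, and Friedman and Pippenger~\cite{FP} extended this to trees of bounded degree.

Now let $T$ be any $n$-vertex tree. Throughout the paper $T_1,T_2$ denote its vertex classes, $n_i=|T_i|$, and $\Delta_i$ is the largest degree of a vertex in $T_i$. Beck~\cite{B90} introduced the parameter
\[\beta(T)=n_1\Delta_1+n_2\Delta_2\]
and conjectured that $\widehat R_2(T)=\Theta(\beta(T))$. Haxell and Kohayakawa~\cite{HK} came within a logarithmic factor, and Dellamonica~\cite{Del} proved the conjecture.

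The dependence on the number of colours has taken longer to understand. For paths, Krivelevich~\cite{K19} proved the upper bound $O((r^2\log r)n)$, and Beke, Li and Sahasrabudhe~\cite{BLS} recently showed that it is tight. Wang and Wang~\cite{WW} then obtained the same order for even cycles. For general trees, DeBiasio~\cite{DeB} proved that
\begin{equation}\label{eq:deb}
\Rr(T)=\Omega\big(r^2\beta(T)\big)\qquad\text{for all $r\ge2$ and all trees $T$ other than stars,}
\end{equation}
and that this is tight when $\beta(T)$ has order $n_1n_2$. So some trees need a logarithm and others do not. DeBiasio asked whether $\Rr(T)=O((r^2\log r)\beta(T))$ always holds~\cite[Problem 6.1]{DeB}, and which features of $T$ besides $\beta(T)$ affect $\Rr(T)$. We answer both questions for all trees with large vertex classes.

\begin{theorem}\label{thm:main}
For every $r\ge2$ there is $n_0(r)$ such that every $n$-vertex tree $T$ with $n_1,n_2\ge n_0(r)$ satisfies
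\[\Rr(T)=\Theta\big(r^2\beta(T)+(r^2\log r)\,n\big).\]
The implied constants are absolute.
\end{theorem}

Thus the logarithm enters as an additive term, and it matters only when $\beta(T)<n\log r$. Some condition on the class sizes is necessary. Indeed, $K_{2rn_1,2rn_2}$ shows that $\Rr(T)\le4r^2n_1n_2$, so the formula fails when $n_1=o(\log r)$. We do not optimise $n_0(r)$, and for paths the range in~\cite{BLS} is wider than ours. Taking $r=2$, and using the last bound when $\min\{n_1,n_2\}<n_0(2)$, we also get a new proof of the upper bound in Beck's conjecture for all trees.

Our lower bound adapts the balls-and-bins colouring of~\cite{BLS}. That colouring limits one side of each monochromatic component. We limit the whole component, which gives $n$ in place of $\min\{n_1,n_2\}$. Most of the work is in the upper bound, because a colour class of our host graph need not have the expansion that the usual embedding methods require. We show that, after deleting few edges, the missing expansion appears two or three steps away from any set.

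\section{Proof overview}

We first give an informal account of the upper bound. We then define the host graph and record the tools that the proof uses.

\subsection{Why one step is not enough}

Suppose that $n_1=n_2$ and $\Delta_1=\Delta_2=\Delta\ge\log r$. We can afford a random graph with $\Theta(rn)$ vertices and degrees $\Theta(rd)$, where $d$ is a large constant times $\Delta$. Its most popular colour has a subgraph of minimum degree $d$. To apply the Friedman--Pippenger method, we would like every set $X$ of size at most $n/d$ to have $\Omega(d|X|)$ neighbours in this subgraph.

This can fail. When $|X|=n/d$, the number of neighbours of a vertex in $X$ is roughly Poisson with constant mean. So a $1/r$ fraction of the edges leaving $X$ end at vertices with about $\log r/\log\log r$ neighbours in $X$, and our colour may consist of exactly these edges. Raising $d$ to compensate would multiply $\beta(T)$ by an unbounded function of $r$.

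\subsection{Looking ahead}

Sets that expand badly are rare: given half of such a set, a positive fraction of the other half lies in a small known set. So it is very unlikely that many neighbourhoods in a random graph expand badly. The probability is small enough to survive a union bound over all choices of the colour class. This is the content of the key lemma in Section~\ref{sec:key}.

We exploit this by placing the children of a vertex of high degree at the same time as the vertex itself. Vertices of high degree are few, so one-step expansion is enough to keep them distinct. Vertices of low degree can tolerate the loss described above. When all degrees are polylogarithmic we argue differently, using the fact that the constant slack $d/\Delta$ accumulates over many levels.

\subsection{The host graph}\label{sec:host}

Put $\eps=10^{-6}$. Let $K$ be a large absolute constant, and let $L$ be an absolute constant that is large in terms of $K$. Logarithms are natural, and we ignore rounding where it is immaterial. Until the end of Section~\ref{sec:embed}, and in the appendix, $r$ is fixed, $n\to\infty$, and
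\begin{equation}\label{eq:poly}
n_1,n_2\ge n^{1/5}.
\end{equation}
This assumption is removed in Section~\ref{sec:main}. Define
\[d_i=\lceil L\max\{\Delta_i,\log r\}\rceil,\qquad M=L^2(d_1n_1+d_2n_2),\qquad N=KrM,\qquad p=\frac{10^5d_1d_2}{KM}.\]
Then $M=O(\beta(T)+n\log r)$. Also $d_2\le2Ln_1$, so $p<1$.

Let $G_0$ be the random bipartite graph with edge probability $p$ and classes $V_1,V_2$ of sizes $|V_i|=N/d_i\le n^3$. Give each vertex $v$ of $V_i$ or of $T_i$ the \emph{weight} $w(v)=d_i$, and let $w(X)$ be the total weight of a set $X$. Thus $w(T)=M/L^2$ and $w(V_i)=N$, and a vertex $v$ of $G_0$ has expected degree $10^5r\,w(v)$.

For $Y\subset V_{3-i}$, let $Y^*$ be the set of vertices of $V_i$ with at least $\eps^2d_i$ neighbours in $Y$. The following estimates are proved in Appendix~\ref{sec:app}.

\begin{lemma}\label{lem:host}
With probability at least $0.99$, the following hold in $G_0$ for $i\in\{1,2\}$ and all $X\subset V_i$ and $Y\subset V_{3-i}$.
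\begin{enumerate}[label=\textup{(\alph*)}]
\item If $w(X),w(Y)\le2M$, then $e(X,Y)\le\eps^3w(X\cup Y)$.
\item Suppose that $d_i\ge\log^2n$ or $d_{3-i}\le\log^{20}n$. If $|X|\le M/(d_1d_2\log n)$, then any $d_i|X|$ edges meeting $X$ have at least $(1-\eps)d_i|X|$ distinct ends in $V_{3-i}$.
\item If $d_i\ge\log^3n$, then any $d_i|X|$ edges meeting $X$ have at least $\min\{d_i|X|/\log^2n,\ M/d_{3-i}\}$ distinct ends in $V_{3-i}$.
\item If $w(Y)\le M$, then $w(Y^*)\le M$. Moreover, $|Y^*|\le\theta|V_i|$ for every $\theta\in(0,1)$ with $\log(1/\theta)\le\eps^3d_i$ and $\theta d_{3-i}\ge\log n$.
\end{enumerate}
\end{lemma}

\begin{obs}\label{obs:closure}
Assume \textup{(a)}. Every vertex set $U$ with $w(U)\le M/2$ lies in a set $\overline U$ with $w(\overline U)\le2w(U)$ such that each $v\notin\overline U$ has at most $\eps w(v)$ neighbours in $\overline U$.
\end{obs}

\begin{proof}
Add offending vertices one at a time. If the weight ever exceeds $2w(U)$, then at the first such time we have a set $Z$ with $w(Z)\le2M$ that spans more than $\eps w(Z)/2$ edges. This contradicts (a).
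\end{proof}

\subsection{Making offers}

We phrase the Friedman--Pippenger method as a game. Let $(\Gamma(a))_a$ be a finite family of finite sets, and write $\Gamma(X)=\bigcup_{a\in X}\Gamma(a)$. The \emph{offer game} starts with $U=\emptyset$. In each round an opponent names an index $a$ not named before, and we offer a subset of $\Gamma(a)\setminus U$. The opponent then adds any part of the offer to $U$. The next lemma is a variant of a result of Feldman, Friedman and Pippenger~\cite{FFP}, and has the same proof.

\begin{lemma}\label{lem:offer}
Let $k\in\mathbb N$ and $Q>0$. Suppose that $|\Gamma(X)|\ge(1+\eps)k|X|$ whenever $|X|\le\max\{1,Q/k\}$. Then we can make offers of size $k$ as long as $|U|\le\eps^3Q$.
\end{lemma}

\begin{proof}
If $k>\eps^2Q$, then $|\Gamma(a)\setminus U|\ge k$ always. Otherwise put $m=\lfloor Q/(2k)\rfloor$. Give each index a demand $\rho(a)$, initially $k$, and consider the submodular function
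\[f(X)=|\Gamma(X)\setminus U|-\sum_{a\in X}\rho(a).\]
We maintain $f(X)\ge0$ for all $|X|\le2m$. When $a$ is named, we build the offer in $k$ steps. Each step adds one element of $\Gamma(a)\setminus U$ to $U$ and lowers $\rho(a)$ by one. Afterwards we remove from $U$ the elements that the opponent declines, which cannot decrease $f$. Throughout, $|U|\le\eps^3Q+k\le\eps km$.

Call $X$ \emph{tight} if $|X|\le2m$ and $f(X)=0$. Since $f(X)\ge\eps k|X|-|U|$, tight sets have size at most $m$. By submodularity, the union of two tight sets is therefore tight. Let $X$ be the union of all tight sets not containing $a$. As $f(X\cup\{a\})\ge0$ and $\rho(a)\ge1$, some element of $\Gamma(a)$ lies outside $U\cup\Gamma(X)$. Using this element does not lower $f$ on tight sets or on sets containing $a$, and lowers it by at most one elsewhere.
\end{proof}

\begin{corollary}\label{cor:offer}
Assume the conclusion of Lemma~\ref{lem:host}. Suppose that some vertices $a\in V_i$ are each given a set $\Gamma(a)$ of $d_i$ neighbours.
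\begin{enumerate}[label=\textup{(\roman*)}]
\item If $d_i\ge\log^2n$ or $d_{3-i}\le\log^{20}n$, we can make offers of size $\lceil0.99d_i\rceil$ as long as $w(U)\le M/\log^2n$.
\item If $d_i\ge\log^3n$, we can make offers of size $\lfloor d_i/\log^3n\rfloor$ as long as $w(U)\le M/L$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:offer}. For (i) use (b) and $Q=M/(2d_{3-i}\log n)$. For (ii) use (c) and $Q=M/(2d_{3-i})$.
\end{proof}

Part (i) gives large offers, but only for a small part of $T$. Part (ii) lasts for the whole of $T$, but its offers are small. The key lemma achieves both at once.

\section{The key lemma}\label{sec:key}

Fix $i$ with $d_i\ge\log^2n$. Write $A=V_i$, $B=V_{3-i}$, $d=d_i$, $d'=d_{3-i}$ and $J=10^6r$. A \emph{scheme} consists of
\begin{itemize}
\item a partition $A=A'\cup A''$;
\item at most $10^4N$ edges of $G_0[A'',B]$, each with a label in $\{0,1,\dots,J\}$;
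\item a \emph{depth}, which is $1$ or $2$.
\end{itemize}
For $b\in B$ and $j\in[J]$, let $O(b,j)\subset A''$ be the set of neighbours of $b$ along edges labelled $j$. For $a\in A''$, let $P(a)\subset B$ be the set of its neighbours along edges labelled $0$. Define
\[
\begin{array}{llll}
\Gamma(b,j)=O(b,j),&q=d',&Q=M/d&\text{at depth }1,\\[2pt]
\Gamma(b,j)=\bigcup_{a\in O(b,j)}P(a),\quad&q=dd',\quad&Q=M/d'\quad&\text{at depth }2.
\end{array}
\]
We call $(b,j)$ a \emph{port} if $|O(b,j)|=d'$. At depth $2$ we also require that $|P(a)|=d$ for all $a\in O(b,j)$ and that $|\Gamma(b,j)|\ge(1-\eps)q$. So every port satisfies $(1-\eps)q\le|\Gamma(b,j)|\le q$.

An \emph{arc} is a triple $e=(a,b,j)$ in which $a\in A'$, $ab\in E(G_0)$ and $(b,j)$ is a port. It \emph{starts} at $a$ and \emph{lies on} $ab$. We put $\Gamma(e)=\Gamma(b,j)$, and $\Gamma(E)=\bigcup_{e\in E}\Gamma(e)$ for a set $E$ of arcs.

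Suppose that some vertices $a\in A'$ are each given a set $E(a)$ of $d$ arcs that start at $a$ and lie on distinct edges. The \emph{look-ahead game} starts with $U=\emptyset$. The opponent names these vertices in any order, none twice, and after naming $a$ makes any number of moves. Before each move we must offer at least $0.99q$ elements of $\Gamma(e)\setminus U$ for every arc $e\in E(a)$ not yet taken, with at most $d/100$ exceptions. The opponent then takes one arc and adds any part of its offer to $U$.

\begin{lemma}[Key lemma]\label{lem:key}
With probability at least $0.98$, the graph $G_0$ satisfies Lemma~\ref{lem:host} and the following. For each $i$ with $d_i\ge\log^2n$ and each scheme, there is a set $F$ of at most $N$ edges such that, whenever no arc in the sets $E(a)$ lies on an edge of $F$, we can play the look-ahead game as long as $w(U)\le M/L$. If $d_{3-i}\ge\log n$, then moreover $|F|=o(N)$.
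\end{lemma}

The proof has two steps. We first show that a certain obstruction can be destroyed by deleting few edges, and then that we can play whenever it is absent.

A \emph{clash} is a triple $(X,E',E'')$ in which $X\subset A'$ is non-empty and $E',E''$ are disjoint sets of arcs starting in $X$, all lying on distinct edges, such that
\[|E'|\le\min\{d|X|,Q/q\},\qquad|E''|=\lceil\eps d|X|\rceil,\qquad|\Gamma(e)\cap\Gamma(E')|\ge\eps q\ \text{ for all }e\in E''.\]

\begin{claim}\label{cl:clean}
With probability at least $0.98$, Lemma~\ref{lem:host} holds and every scheme has a set $F$ of the stated size that contains an edge of each clash.
\end{claim}

\begin{proof}
Put $\theta=1/\log n$ if $d'\ge\log n$, and $\theta=r^{-\eps^3L}$ otherwise. Call a scheme \emph{sparse} if, for every set $W$ of size at most $Q$, at most $\theta|B|$ vertices $b$ have a port $(b,j)$ with $|\Gamma(b,j)\cap W|\ge\eps q$. Here $W\subset A$ at depth $1$ and $W\subset B$ at depth $2$, so $w(W)\le M$.

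If Lemma~\ref{lem:host}(d) holds, then every scheme is sparse. Indeed, at depth $1$ such a vertex $b$ lies in $W^*$. At depth $2$, at least $(\eps-\eps^2)d'$ vertices of $O(b,j)$ lie in $W^*$, and so $b\in(W^*)^*$. It is therefore enough to treat sparse schemes.

Fix the partition of $A$ and expose $G_0[A'',B]$. We may assume that it has at most $10^6rN$ edges, since with high probability $G_0$ does. There are then at most $r^{CN}$ schemes with this partition, where $C$ is a large absolute constant that does not depend on $K$ or $L$. Fix a sparse one. The edges between $A'$ and $B$ are still unexposed.

We bound the expected number of sequences of edge-disjoint clashes whose sets $X$ have total size $m$. These sets can be chosen in at most $(2|A|)^m$ ways. Consider one of them, of size $x$. As $p|B|=10^5rd$, the sum of $p^{|E'|}$ over all candidates for $E'$ is at most
\[\sum_{s\le dx}\frac{(10^5rJdx)^s}{s!}\le(3\cdot10^5rJ)^{dx}.\]
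Since $|\Gamma(E')|\le Q$, the choice of $E'$ confines the vertices $b$ used by $E''$ to a set of size $\theta|B|$. So the corresponding sum for $E''$ is at most $(3\cdot10^5rJ\theta/\eps)^{\eps dx}$. All the edges involved are distinct, and so the expectation is at most
\[(2|A|)^m\big(r^C\theta^\eps\big)^{dm}\le\theta^{\eps dm/2}.\]
Here we used that $2|A|\le2^d$, that $\theta\le r^{-\eps^3L}$, and that $L$ is large.

Let $\eta=8C\log r/(\eps\log(1/\theta))$. The probability that there is such a sequence with $dm\ge\eta N/2$ is at most $2r^{-2CN}$. Summing over $i$, the at most $2^N$ partitions and the schemes gives $o(1)$. If there is no such sequence, let $F$ consist of the edges of a maximal family of edge-disjoint clashes. Then $F$ meets every clash, and $|F|\le2dm\le\eta N$. Finally, $\eta\le8C/(\eps^4L)\le1$, and $\eta=o(1)$ when $\theta=1/\log n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
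Take $F$ from Claim~\ref{cl:clean}, so that the arcs in the sets $E(a)$ contain no clash. The condition $w(U)\le M/L$ says that $|U|\le Q/L$.

Suppose first that $dq\le Q$. Let $X$ be non-empty with $dq|X|\le Q$, and put $E(X)=\bigcup_{a\in X}E(a)$. As there is no clash, every $E'\subset E(X)$ satisfies
\[\sum_{e\in E(X)\setminus E'}|\Gamma(e)\cap\Gamma(E')|\le2\eps dq|X|.\]
Choose $E'$ uniformly at random. An element that lies in $s\ge2$ of the sets $\Gamma(e)$ contributes at least $s/4$ to the expected value of the left side. Hence
\[|\Gamma(E(X))|\ge\sum_{e\in E(X)}|\Gamma(e)|-8\eps dq|X|\ge(1-9\eps)dq|X|.\]
So Lemma~\ref{lem:offer} applies to the sets $\Gamma(E(a))$, with $k=\lfloor(1-10\eps)dq\rfloor$ and with $Q/2$ in place of $Q$. When $a$ is named, it provides $k$ elements. Allot each of them to one arc $e\in E(a)$ for which $\Gamma(e)$ contains it. No arc receives more than $q$ elements, so at most $1100\eps d\le d/100$ arcs receive fewer than $0.99q$. The allotted sets are disjoint, and they serve as our offers for all the moves at $a$.

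Now suppose that $dq>Q$. We claim that, for every $a$ and every $U$ with $|U|\le Q/L$, at most $3\eps d$ arcs $e\in E(a)$ satisfy $|\Gamma(e)\cap U|\ge2\eps q$. We can then offer $\Gamma(e)\setminus U$ for each of the other arcs.

If the claim fails, build a set $E'$ of such arcs greedily, starting from $\emptyset$. While $|E'|\le\min\{\eps d,Q/q\}$, the absence of a clash with $X=\{a\}$ gives a further such arc $e$ with $|\Gamma(e)\cap\Gamma(E')|<\eps q$. Adding it increases $|U\cap\Gamma(E')|$ by at least $\eps q$. When we stop, $q|E'|>\eps Q$. Thus $|U|>\eps^2Q$, which is a contradiction.
\end{proof}

\section{Embedding the tree}\label{sec:embed}

Obtain $G$ from $G_0$ by deleting all edges at vertices whose degree is more than twice its expectation. By the Chernoff and Markov inequalities, $10^4rN\le e(G)\le10^6rN$ with probability at least $0.9$. Fix an outcome for which this and Lemma~\ref{lem:key} hold. Note that $e(G)=O(r^2\beta(T)+(r^2\log r)n)$.

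\begin{lemma}\label{lem:embed}
Every subgraph $R\subset G$ with at least $e(G)/r$ edges contains a copy of $T$ in which $T_i$ is mapped into $V_i$ for $i=1,2$.
\end{lemma}

We may assume that $e(R)=10^4N$ and, by symmetry, that $d_1\ge d_2$. Repeatedly delete from $R$ any vertex $v$ of degree less than $100w(v)$. This removes at most $200N$ edges, and we continue to call the resulting graph $R$.

\begin{claim}\label{cl:parts}
There is a non-empty set $S\subset V(R)$ with a partition $S=S_1\cup S_2\cup S_3$ such that every $v\in S$ has at least $9w(v)$ neighbours in $R$ in each part.
\end{claim}

\begin{proof}
Split $V(R)$ into three parts at random. Let $U$ be the set of vertices $v$ with fewer than $10w(v)$ neighbours in some part. By the Chernoff bound, $\mathbb E\,w(U)\le6Nr^{-L}\le M/2$. Fix an outcome with $w(U)\le M/2$ and put $S=V(R)\setminus\overline U$. This set is non-empty, since $\overline U$ spans at most $\eps^3M$ edges by Lemma~\ref{lem:host}(a).
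\end{proof}

We prove Lemma~\ref{lem:embed} in three cases. In each of them we act as the opponent in several games, and add a vertex to the set $U$ of a game when we use it as an image. Games whose offers lie in $V_1$ and in $V_2$ are played separately. From now on, neighbours are taken in $R$.

\subsection{Small degrees}

Suppose that $d_1\le\log^{20}n$. Root $T$ and put $s=n/\log^{50}n$. Repeatedly take a lowest vertex $x$ with at least $s$ remaining proper descendants, call these descendants the \emph{piece below $x$}, and remove them. The vertices left at the end, other than the root, form the piece below the root. There are at most $\log^{50}n+1$ pieces. Each has at most $d_1s$ vertices, and hence weight at most $M/\log^{10}n$. The \emph{level} of a vertex in the piece below $x$ is its distance from $x$.

Let $g$ be the least integer with $(d_1d_2/16)^g>n$. Put $h_0=\lceil100\log\log n\rceil$ and $h=h_0+2g$. Then
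\[g\ge\frac{\log n}{40\log\log n}\qquad\text{and}\qquad(\Delta_1\Delta_2)^g\le2^{-g}d_1d_2n.\]
A piece has at most $hd_1^{h_0}(\Delta_1\Delta_2)^g$ vertices of level at most $h$. So the total weight of these vertices, over all pieces, is at most
\begin{equation}\label{eq:tops}
2^{-g}e^{O((\log\log n)^2)}n\le M/\log^2n.
\end{equation}
We shall place them in $S_1$. Give each $v\in S$ a set $\Gamma(v)$ of $w(v)$ neighbours in $S_1$. By \eqref{eq:tops}, the games of Corollary~\ref{cor:offer}(i) for these sets can run throughout the embedding.

Map the root to a vertex of $S_3$ on the correct side, and embed the pieces from the top down. Suppose that the piece below $x$ is next, and let $W$ be the set of vertices used so far. Define
\[Z_0=\overline W\qquad\text{and}\qquad Z_{j+1}=\{v\in S:|\Gamma(v)\cap Z_j|\ge w(v)/2\}.\]

\begin{claim}
The set $Z_h$ is empty.
\end{claim}

\begin{proof}
We have $w(Z_0)\le M$. Let $X=Z_{j+1}\cap V_i$ and $Y=Z_j\cap V_{3-i}$. If $w(Y)\le M$, then $w(X)\le M$ by Lemma~\ref{lem:host}(d), and so $w(X)/2\le\eps^3w(X\cup Y)$ by (a). It follows inductively that $w(Z_{j+1})\le w(Z_j)/3$.

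For $j\ge h_0$ this gives $|Z_j|\le\min\{n,M/(d_1d_2\log n)\}$. Now (b) shows that
\[(1-\eps)d_i|X|\le|\Gamma(X)|\le|Y|+d_i|X|/2,\]
and so $|X|\le4|Y|/d_i$. Hence $|Z_{j+2}|\le16|Z_j|/(d_1d_2)$ for $j\ge h_0$, and $|Z_h|<1$.
\end{proof}

In particular, the image of $x$ lies outside $Z_h$. If $v\notin Z_{j+1}$, then the offer made for $v$ contains at least $0.49w(v)$ vertices outside $Z_j$, which is enough for all its children. So for $j=1,\dots,h$ we can embed level $j$ of the piece in $S_1\setminus Z_{h-j}$.

Level $h$ now lies outside $\overline W$. Every $v\in S\setminus\overline W$ has at least $w(v)$ neighbours in $S_2\setminus\overline W$. We start fresh games of Corollary~\ref{cor:offer}(i) with these neighbours, and use them to embed the remaining levels in $S_2\setminus\overline W$. These games last long enough because the piece has weight at most $M/\log^{10}n$. This completes the first case.

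\subsection{Large degrees}

Suppose that $d_2\ge\log^6n$. Give each $v\in S$ a set $O(v)$ of $w(v)$ neighbours in $S_2$. For $i=1,2$, consider the scheme of depth $1$ with $A''=S_2\cap V_i$ in which $O(b,1)=O(b)$ for all $b\in S\cap V_{3-i}$. Let $F$ be the union of the two sets given by Lemma~\ref{lem:key}. As $r$ is fixed, $|F|=o(M)$.

The set $W$ of vertices $v$ that meet at least $w(v)$ edges of $F$ has weight $o(M)$. Remove $\overline W$ from $S$ and from its parts. Some vertices remain, because Claim~\ref{cl:parts} and Lemma~\ref{lem:host}(a) imply that $w(S)>M$. Each remaining vertex $v$ has at least $7w(v)$ neighbours in each part along edges outside $F$, and all but at most $\eps w(v)$ vertices of $O(v)$ remain.

Attach a path of length two to a vertex of $T$, and root the resulting tree at the free end of this path. The new tree has weight at most $M/L$, and each vertex $u$ has at most $w(u)/L$ children. Call $u$ \emph{heavy} if it has more than $w(u)/\log^3n$ children. Call it \emph{special} if it is heavy or has a heavy child. The root is not special. The number of heavy vertices in $T_i$ is at most $n_{3-i}\log^3n/d_i\le M\log^3n/(d_1d_2)$. So the special vertices have total weight at most
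\[4M\log^3n/d_2\le M/\log^2n.\]

We place the special vertices in $S_1$, the non-special children of heavy vertices in $S_2$, and all other vertices in $S_3$. Map the root to a vertex $o\in S_3$ on the correct side. For each $a\in S$, choose sets $\Gamma_1(a)\subset S_1$ and $\Gamma_3(a)\subset S_3\setminus\{o\}$, each consisting of $w(a)$ neighbours along edges outside $F$. On each side we play three games:
\begin{enumerate}
\item the game of Corollary~\ref{cor:offer}(i), with the sets $\Gamma_1(a)$;
\item the look-ahead game, with $E(a)=\{(a,b,1):b\in\Gamma_1(a)\}$ for $a\in S_1$;
\item the game of Corollary~\ref{cor:offer}(ii), with the sets $\Gamma_3(a)$.
\end{enumerate}
By the weight bounds above, all of them last for the whole embedding.

We treat the vertices of the tree from the top down. Suppose that $u$ has image $a$. Name $a$ in game (1), and also in game (2) if $u$ has a heavy child. In the latter case $u$ is special, so $a\in S_1$.

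For each heavy child $x$ of $u$ in turn, choose an unused vertex $b$ in the offer of game (1) such that the arc $(a,b,1)$ has an offer in game (2). There are at least $(0.98-1/L)w(a)$ choices. Map $x$ to $b$. The offer for this arc contains at least $0.98w(b)$ vertices of $S_2$, and we place the non-special children of $x$ among them.

Next, place the other special children of $u$ on unused vertices in the offer of game (1). If $u$ is heavy, its non-special children have already been placed. Otherwise we place them using game (3). The images in $S_j$ are distinct because, apart from $o$, they all come from game $(j)$. This completes the second case.

\subsection{Unbalanced degrees}

It remains to treat the case $d_1>\log^{20}n$ and $d_2<\log^6n$. Put $A=V_1$ and $B=V_2$. Choose uniformly random partitions $A=A_1\cup A_2$ and $B=B_0\cup B_1\cup B_2$. By a \emph{star} we mean a set of $2d_2$ edges of $R$ at a vertex of $B_0$, of which $d_2$ go to each of $A_1$ and $A_2$. Take a maximal family of edge-disjoint stars. At most $J$ of them have any given centre.

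A vertex $b\in V(R)\cap B_0$ sends at least a third of its edges to each of $A_1,A_2$ with probability at least $0.9$. In that case the stars cover at least $0.6$ of its edges. So the expected number of covered edges is at least $0.18e(R)$. Also, with high probability every vertex of $V(R)\cap A$ has at least $d_1$ neighbours in each of $B_1,B_2$. We can therefore fix partitions with this property for which the stars cover at least $1000N$ edges. For each $a\in V(R)\cap A_j$, choose a set $P(a)$ of $d_1$ neighbours in $B_j$.

For $j=1,2$ we define schemes of both depths with $A'=A_j$ and $A''=A_{3-j}$. Number the stars at each centre, and label each star edge meeting $A''$ by the number of its star. Give the label $0$ to the edges from $a$ to $P(a)$, for $a\in V(R)\cap A''$. By \eqref{eq:poly} we have $d_2\le M/(d_1d_2\log n)$. So Lemma~\ref{lem:host}(b) shows that every star gives a port in all four schemes. Let $F$ be the union of the four sets given by Lemma~\ref{lem:key}, so that $|F|\le4N$.

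Discard the edges of $F$ from the stars, and then apply the following two rules for as long as possible. If a vertex of $A$ meets fewer than $d_1$ remaining star edges, discard them all. If a star has lost more than $d_2/2$ edges, discard its other edges. The first rule discards at most $N$ edges in total, and hence the second discards at most $3(4N+N)$. So some edges survive.

Call $a\in A$ \emph{alive} if it meets a surviving edge. For each alive $a$, choose $d_1$ surviving edges at $a$. Let $\Gamma(a)\subset B_0$ be the set of their other ends, and let $E(a)$ be the set of arcs that these edges and their stars define. Each of these stars has at least $d_2/2$ alive ends in each of $A_1,A_2$. We play the game of Corollary~\ref{cor:offer}(i) with the sets $\Gamma(a)$, and the four look-ahead games with the sets $E(a)$.

Attach a path of length two to a vertex of $T_1$, root the tree at the free end, and add the two new vertices to the appropriate classes. We place $T_1$ on alive vertices, the non-leaves of $T_2$ in $B_0$, and the leaves of $T_2$ in $B_1\cup B_2$. There are at most $n_1$ non-leaves in $T_2$, so their weight is at most $n_1d_2\le M/\log^2n$. Thus all five games last long enough. Map the root to any alive vertex $o$.

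We treat the vertices of $T_1$ from the top down. Suppose that $u$ has image $a\in A_j$, and that those children of $u$ which are leaves have been placed. (The root has no such children.) Name $a$ in the offer game and in the two look-ahead games with $A'=A_j$. For each non-leaf child $x$ of $u$ in turn, choose an untaken arc $(a,b,t)\in E(a)$ that has an offer in both look-ahead games and for which $b$ is offered in the first game. There are at least $0.97d_1-\Delta_1>0$ choices. Map $x$ to $b$.

The offer at depth $2$ has at least $0.99d_1d_2$ elements. Allot each of them to one vertex $a'\in O(b,t)$ for which $P(a')$ contains it. At most $0.02d_2$ vertices receive fewer than $d_1/2$ elements. So at least
\[d_2/2-0.02d_2-0.01d_2-1\ge\Delta_2\]
vertices of $O(b,t)\setminus\{o\}$ are alive, receive at least $d_1/2$ elements, and lie in the offer at depth $1$. Place the children of $x$ on such vertices. Place those of their children which are leaves on the elements allotted to them.

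Apart from $o$, the images in each of $A_1,A_2,B_0,B_1,B_2$ come from a single game, so they are distinct. This completes the last case and the proof of Lemma~\ref{lem:embed}.\qed

\section{The colouring}

We now turn to the lower bound. The main step, in which some vertices are thrown into random bins and the others join a bin holding unusually many of their neighbours, is due to Beke, Li and Sahasrabudhe~\cite{BLS}. We apply it inside successive cores of the graph, which lets us bound the total number of vertices in a bin.

\begin{lemma}\label{lem:colour}
There is $c>0$ such that the following holds for all large $r$ and all $n\ge r^{10}$. Every graph with at most $c(r^2\log r)n$ edges has an $r$-colouring in which each monochromatic component either has fewer than $n$ vertices or is bipartite with a class of size at most $r^9$.
\end{lemma}

\begin{proof}
Let $\lambda_0>0$ be a small absolute constant and put $c=\lambda_0/400$. At most $r^9$ vertices have degree greater than $n/r^6$. Use one colour for the edges inside this set and another for the edges leaving it. The uncoloured graph now has maximum degree at most $n/r^6$.

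\begin{claim}\label{cl:halve}
Let $d=\lambda r\log r$ be a power of two with $d\ge r/10$ and $\lambda\le\lambda_0$. If the uncoloured graph is $d$-degenerate, then we can make it $(d/2)$-degenerate using at most $10\sqrt\lambda\,r$ new colours, whose components all have fewer than $n$ vertices.
\end{claim}

\begin{proof}
Let $H$ be the largest uncoloured subgraph of minimum degree greater than $d/2$. It has at most $4crn/\lambda$ vertices. Orient $H$ acyclically with all out-degrees at most $d$. It suffices to reduce these out-degrees to at most $d/2$.

Put $q=\lceil r/\lambda\rceil\le r^2$ and $k=\lceil\sqrt\lambda\log r\rceil\le2\sqrt\lambda\log r$. We run $\lceil8d/k\rceil\le8\sqrt\lambda\,r+1$ rounds, each with its own colour. In a round, each vertex independently becomes a \emph{head} or a \emph{tail} with equal probability. Each head goes into one of $q$ bins, chosen uniformly at random. A tail \emph{succeeds} if it has at least $k$ uncoloured out-edges to the heads in some bin. It then joins a uniformly random such bin, and we colour $k$ of these edges. Thus each new component lies within one bin.

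Condition on the earlier rounds. By symmetry, each vertex ends up in a given bin with probability at most $1/q$. So the bin has expected size at most $4cn\le n/2$. Whether a vertex ends up there depends only on the random choices at that vertex and its out-neighbours. This event is therefore independent of the corresponding event for all but $(d+1)(1+n/r^6)\le n/r^4$ vertices. By Chebyshev's inequality, the bin has $n$ or more vertices with probability at most $2/r^4$. So, with probability at least $1-2/r$, this happens for no bin in any round.

Now consider a vertex with more than $d/2$ uncoloured out-edges, and fix $d/2$ of them. The number that go to heads in a given bin is binomial with mean $\mu=d/(4q)$, and $\lambda^2\log r/8\le\mu\le\lambda^2\log r/4$. This number equals $k$ with probability at least
\[(\mu/k)^ke^{-2\mu}\ge(\lambda^{3/2}/16)^{2\sqrt\lambda\log r}\,r^{-\lambda^2}\ge r^{-1/2},\]
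since $\lambda_0$ is small. Bin loads are negatively associated~\cite{DR}, and $q\ge r$. So the vertex succeeds with probability at least $\frac12(1-e^{-\sqrt r})\ge1/4$.

A vertex needs at most $\lceil d/(2k)\rceil$ successes. By the Chernoff bound, it still has more than $d/2$ uncoloured out-edges after the last round with probability at most $e^{-d/(2k)}\le e^{-\sqrt r}$. By Markov's inequality, with probability at least $1/2$ such vertices have at most $n/2$ out-edges in total. We give these edges one more colour.
\end{proof}

Let $d_0$ be the largest power of two that is at most $\lambda_0r\log r$. The largest uncoloured subgraph of minimum degree greater than $d_0$ has at most $rn/100$ vertices. We colour it in the standard way. Take a prime $s$ with $r/25\le s\le r/10-1$, and spread the vertices evenly over the points of the affine plane of order $s$. Colour each edge by the direction of a line containing both its ends. This uses at most $r/10$ colours, and each component has at most $n/4+s<n$ vertices.

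The uncoloured graph is now $d_0$-degenerate. Apply Claim~\ref{cl:halve} with $d=d_0,d_0/2,\dots$ until the degeneracy is less than $r/10$. This uses at most $35\sqrt{\lambda_0}\,r$ colours. What remains is a union of at most $r/10$ forests, and hence of at most $r/5$ star forests, each of which gets its own colour. In total we have used fewer than $r$ colours.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

It remains to combine the two bounds and to remove assumption \eqref{eq:poly}. A tree that violates it consists mostly of leaves, and we deal with these by grouping them.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We take $n_0(r)\ge r^{10}$. The lower bound $\Omega(r^2\beta(T))$ is \eqref{eq:deb}. Since $\beta(T)\ge n$, it is sufficient when $r$ is bounded. For large $r$, no component of the colouring in Lemma~\ref{lem:colour} can contain $T$, and so $\Rr(T)>c(r^2\log r)n$.

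If \eqref{eq:poly} holds, the upper bound follows by applying Lemma~\ref{lem:embed} to the most popular colour. So suppose that $n_1^5<n$, and put $k=\lceil n_2/n_1^4\rceil$. For $u\in T_1$, let $\ell(u)$ be the number of leaves adjacent to $u$. Form a tree $T'$ by replacing these leaves with
\[\ell'(u)=\lceil2\ell(u)/k\rceil+n_1^3\]
leaves. As $T_2$ has fewer than $n_1$ non-leaves, $T'$ has $\Theta(n_1^4)$ vertices and satisfies \eqref{eq:poly}. Since $kn_1^4\le2n_2$, we also have $k\,v(T')=O(n)$ and $k\beta(T')=O(\beta(T))$.

Let $G'$ be the graph of Section~\ref{sec:embed} for the tree $T'$ and for $2r$ in place of $r$, with classes $V_1,V_2$. The second class of $T'$ has at most $n_1d_1$ vertices, and $d_2=O(n_1)$. Hence $|V_1|=O(rn_1^2)$. Obtain $G$ from $G'$ by replacing each vertex of $V_2$ with $k$ copies. Then
\[e(G)=k\,e(G')=O\big(r^2\beta(T)+(r^2\log r)n\big).\]

Let $R$ be the largest colour class of an $r$-colouring of $G$. Keep one random copy of each vertex of $V_2$, and let $R'\subset G'$ be the resulting subgraph of $R$. With probability at least $1/(2r)$ we have $e(R')\ge e(G')/(2r)$. For each $X\subset V_1$, the size of $N_{R'}(X)$ is a sum of independent indicators with mean $|N_R(X)|/k$. So
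\begin{equation}\label{eq:sample}
|N_{R'}(X)|\le2|N_R(X)|/k+n_1^3/2
\end{equation}
with probability at least $1-e^{-n_1^3/2}$. There are only $2^{O(rn_1^2)}$ sets $X$. We can therefore fix $R'$ with $e(R')\ge e(G')/(2r)$ such that \eqref{eq:sample} holds for all $X$.

By Lemma~\ref{lem:embed}, there is an embedding $\varphi$ of $T'$ in $R'$ with $\varphi(T_1)\subset V_1$. For non-empty $X\subset T_1$ we have $|N_{R'}(\varphi(X))|\ge\sum_{u\in X}\ell'(u)$. So \eqref{eq:sample} gives
\[|N_R(\varphi(X))|\ge\sum_{u\in X}\ell(u)+n_1.\]
Keep $\varphi$ on $T_1$ and on the fewer than $n_1$ non-leaves of $T_2$. By Hall's theorem we can give each $u\in T_1$ its own $\ell(u)$ unused neighbours in $R$. This produces a monochromatic copy of $T$.
\end{proof}

\appendix
\section{Deferred estimates for the host graph}\label{sec:app}

\begin{proof}[Proof of Lemma~\ref{lem:host}]
For non-empty $X\subset V_i$, put $h(X)=|X|\log(100|V_i|/|X|)$. This is increasing in $|X|$, and
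\[\sum_Xe^{-h(X)}\le\sum_{x\ge1}(e/100)^x<0.03.\]
Also $\mathbb P(e(X,Y)\ge t)\le(3p|X||Y|/t)^t$, and $3p|X||Y|=\kappa\,w(X)w(Y)/M$ with $\kappa=3\cdot10^5/K$. So, by a union bound, with probability at least $0.99$ we have
\begin{equation}\label{eq:master}
e(X,Y)\log\frac{M\,e(X,Y)}{\kappa\,w(X)w(Y)}\le h(X)+h(Y)
\end{equation}
whenever $e(X,Y)>0$. We deduce all four statements from \eqref{eq:master}, taking $K$ so large that $\kappa\le\eps^3/12$.

(a) Put $v=w(X\cup Y)\le4M$ and suppose that $e(X,Y)>\eps^3v$. The left side of \eqref{eq:master} is at least $\eps^3v\log(12M/v)$. The right side is at most
\[\frac{2v}{L\log r}\log\frac{100KrM}{v}.\]
Since $\log(12M/v)\ge1$ and $L$ is large, this is a contradiction.

(b) Put $v=d_i|X|$ and $u=d_{3-i}v/M\le1/\log n$. Let $Y$ be the set of ends, and suppose that $|Y|<(1-\eps)v$. Then $w(Y)\le uM$, so the left side of \eqref{eq:master} is at least $v\log(1/u)$. On the other hand,
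\begin{align*}
h(Y)&\le(1-\eps)v\log(200Kr/u)=(1-\eps+o(1))\,v\log(1/u),\\
h(X)&=(v/d_i)\log(100Krd_{3-i}/u)\le\eps^2v\log(1/u).
\end{align*}
The last inequality holds under either hypothesis on $d_i$ and $d_{3-i}$. This contradicts \eqref{eq:master}.

(c) Put $v=d_i|X|$, and suppose that the set $Y$ of ends is smaller than claimed. Then $w(Y)\le M$, so the left side of \eqref{eq:master} is at least $v$. The right side is at most $4(|X|+|Y|)\log n=o(v)$, a contradiction.

(d) If $w(Y^*)>M$, take $X\subset Y^*$ with $M<w(X)\le2M$. Then $e(X,Y)\ge\eps^2M$, contradicting (a). If $|Y^*|>\theta|V_i|$, take $X=Y^*$ and put $v=w(X)>\theta N$. The left side of \eqref{eq:master} is at least $\eps^2v$. However,
\[h(X)\le(v/d_i)\log(100/\theta)\le2\eps^3v\qquad\text{and}\qquad h(Y)\le5N/d_{3-i}\le5v/\log n,\]
which is again a contradiction.
\end{proof}

\end{document}
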